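# Anomalous enstrophy sinks without fusion rules in steady two-dimensional flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gkioulekas has argued that the fusion rules hypothesis implies an anomalous enstrophy sink in two-dimensional turbulence. Whether any family of solutions has such a sink, with a smooth force and the large-scale friction both held fixed, has remained open. For Ekman friction it is known to be impossible. We prove, with no hypothesis, that it occurs under molecular viscosity for hypofriction of every order $m\ge1$ and every strength. For $m>1$ we give one force with two Fourier modes such that, at every sufficiently small viscosity $\nu$, there is an exact travelling wave with uniformly bounded velocity and with enstrophy dissipation bounded away from zero. For an open set of forces, every sufficiently small value of the anomaly is attained. Under high-order hypofriction, almost all of the energy can be dissipated in the unforced gravest mode while almost all of the enstrophy is dissipated at wavenumbers of order $\nu^{-1/4}$ or larger. The enstrophy is carried by a nonlocal transfer to thin jets. We make no claim that these solutions are stable or typical.

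## I. INTRODUCTION

The theory of two-dimensional turbulence [1] rests on the expectation that viscosity continues to remove enstrophy at a finite rate as the viscosity tends to zero. A steady state also needs a sink for the energy, so the natural setting for this expectation is
$$
\partial_t\omega+u\cdot\nabla\omega=\nu\Delta\omega-\beta A\omega+g,\qquad A=(-\Delta)^{-m}. \tag{1}
$$
We work on the torus of side $2\pi$, with $u$ divergence-free and of zero mean, and $\omega=\partial_xu_2-\partial_yu_1$. Let $\langle\cdot\rangle$ be the spatial average and $\|\cdot\|$ the corresponding $L^2$ norm. The enstrophy and energy dissipation rates are
$$
\eta_{uv}=\nu\|\nabla\omega\|^2,\quad \eta_{ir}=\beta\langle\omega A\omega\rangle,\quad \varepsilon_{uv}=\nu\|\omega\|^2,\quad \varepsilon_{ir}=\beta\langle u\cdot Au\rangle .
$$
The enstrophy sink is *anomalous* if $\eta_{uv}$ stays bounded below as $\nu\to0$ with $\beta$ and $g$ fixed. It is *non-trivial* if it acts far from the forcing range.

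Gkioulekas [2] deduced a non-trivial anomalous sink from the fusion rules hypothesis, together with a condition on a logarithmic exponent. That argument presupposes a self-similar inertial range, and it does not produce a solution.

The rigorous results are negative or conditional. Constantin and Ramos [3] proved that $\eta_{uv}\to0$ in the long-time average when $m=0$. Their theorem has been extended to random forcing [4] and to other norms of the vorticity [5]. Alexakis and Doering [6] bounded the enstrophy dissipation from above. For fixed $\beta$ and $m>0$, Bedrossian, Coti Zelati, Punshon-Smith and Weber [7] considered white-in-time forcing. Under a precompactness assumption, they showed that the third-order laws of the enstrophy cascade hold if and only if $\liminf_{\nu\to0}\eta_{uv}>0$. They left that condition unverified, and recent work still assumes a version of it [8]. The three-dimensional examples of Bruè and De Lellis [9] concern a finite time interval and a force that depends on $\nu$. We know of no earlier solutions of (1) with an anomalous enstrophy sink at fixed $\beta>0$ and fixed smooth force.

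In this paper we construct such solutions. The force is the transverse wave $(0,f(x+t))$, so that $g=f'(x+t)$. We parameterize it by a smooth function $P$:
$$
f=P'+\beta AP,\qquad P(x+\pi)=-P(x). \tag{2}
$$
Every smooth $f$ with $f(x+\pi)=-f(x)$ arises from exactly one such $P$. Define
$$
G=1+P^2,\qquad \Gamma_0=\Big\langle \frac{PP'''}{G^2}\Big\rangle,\qquad \Gamma=\Gamma_0-\beta_1\Big\langle\frac1G\Big\rangle,\qquad \mu_0=\frac{\Gamma}{\langle G\rangle}, \tag{3}
$$
where $\beta_1=\beta$ if $m=1$ and $\beta_1=0$ if $m>1$.

By a *travelling wave* we mean a smooth solution that depends only on $(x+t,y)$. Its dissipation rates are constant in time. A uniformly distributed phase turns it and its force into stationary, homogeneous random fields. Our results are the following.

**(A)** *Let $m>1$ and $\beta>0$, and let $P=\cos x+\theta\sin3x$ with $\theta>0$ fixed and sufficiently small. There are $c,C,\nu_0>0$ such that, for every $\nu\in(0,\nu_0)$, Eq. (1) has a travelling wave with $\|u\|_\infty\le C$ and $c\le\eta_{uv}\le C$.*

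**(B)** *Let $m\ge1$, $\beta>0$ and $\Gamma>0$. There are $\eta_0,N_0,C$ with the following property. For every $\eta_*\in(0,\eta_0]$ and every integer $N\ge N_0$, there are a viscosity $\nu$ with $\mu_0/2\le\nu N^4\le2\mu_0$ and a travelling wave with $\|u\|_\infty\le C$ and $\eta_{uv}=\eta_*+O(\nu^{1/2})$.*

In both cases $\varepsilon_{uv}=O(\nu^{1/2})$, and all but $O(\nu^{1/2})$ of $\eta_{uv}$ comes from wavenumbers above a constant multiple of $\nu^{-1/4}$. The sink is therefore non-trivial. For every $m\ge1$ and $\beta>0$, the condition $\Gamma>0$ defines a non-empty open set of profiles $P$ (Appendix B).

**(C)** *Let $\beta>0$ and $0<\sigma<1$, and let $k_f\ge5$ be odd. For every sufficiently large $m$ there is a force with wavenumbers in $[k_f,3k_f]$, and a sequence of travelling waves with $\nu\to0$, for which $\varepsilon_{ir}$ and $\eta_{uv}$ are bounded below. Friction at wavenumber $1$ removes at least a fraction $1-\sigma$ of the energy input. Viscosity at wavenumbers above a constant multiple of $\nu^{-1/4}$ removes at least a fraction $1-\sigma$ of the enstrophy input.*

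Together with [3], result (B) settles the existence question under molecular viscosity for all the integer orders $m$ considered in [2]. An anomalous enstrophy sink is impossible for $m=0$ and occurs for every $m\ge1$.

The mechanism is as follows. The force drives a laminar wave whose vorticity gradient amplifies jets of transverse wavenumber $N\gg1$ at the slow rate $\Gamma_0N^{-2}$. Friction damps these jets at a rate of order $\beta N^{-2m}$, which is too weak to stop them when $\Gamma>0$. Viscosity damps them at the rate $\nu\langle G\rangle N^2$, so the balance occurs at $\nu N^4=\mu_0$. Jets with a velocity independent of $N$ then dissipate enstrophy at a rate independent of $\nu$. The main task is to continue the bifurcating solutions up to such a velocity, uniformly in $N$.

Several of our tools are borrowed. Degree theory was applied to Kolmogorov flow by Yudovich [10], and our continuation argument is of the type introduced by Rabinowitz [11]. The divergence identity of Section III underlies the work of Hamel and Nadirashvili [12] on Euler flows without stagnation points. Averaging the viscous balance along streamlines is the Prandtl–Batchelor idea [13]. Subtracting the energy balance from the enstrophy balance is the device of Marchioro [14] and of Tran and Shepherd [15].

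Section II sets up the balance equations. Section III derives estimates that are uniform in $N$. Section IV determines where small jets can exist, and Section V computes the index of the laminar solution. Section VI proves (A), (B) and (C), and Section VII discusses their scope. Two elementary calculations are deferred to the appendices.

## II. THE BALANCE EQUATIONS

### A. Travelling waves

Writing $x$ for $x+t$, a travelling wave is a solution of
$$
(1+u_1)\partial_x\omega+u_2\partial_y\omega=\nu\Delta\omega-\beta A\omega+f'(x). \tag{4}
$$
The *laminar solution* is $u=(0,P_\nu(x))$, where $P_\nu'-\nu P_\nu''+\beta AP_\nu=f$. Its Fourier coefficients satisfy $|\hat P_{\nu,k}|\le|\hat P_k|$ and $|\hat P_{\nu,k}-\hat P_k|\le\nu|k||\hat P_k|$.

For an integer $N\ge3$, let $\mathcal X_N$ be the space of real $\omega\in H^1$ with
$$
\omega(x,y+2\pi/N)=\omega(x,y),\qquad \omega(x+\pi,-y)=-\omega(x,y).
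$$
Equation (4) respects these symmetries. After inverting $-\nu\Delta$, it becomes a fixed-point equation for a smooth compact map of $\mathcal X_N$, and its fixed points are smooth by elliptic regularity. From now on, a "solution" is a solution of (4) in $\mathcal X_N$, and we put
$$
\delta=1/N,\qquad \nu=\mu\delta^4 .
$$
Constants may depend on $\beta$ and on upper bounds for $\mu$ and $\sum|k|^3|\hat P_k|$. Unless stated otherwise, they do not depend on $N$ or on $m\ge1$.

Let an overbar denote the average over $y$. Define
$$
p=\overline{u_2},\qquad q=p-P_\nu,\qquad R=\overline{u_1u_2},\qquad \tilde u=u-(0,P_\nu),\qquad\tilde\omega=\omega-P_\nu' .
$$
The functions $p,q,R$ change sign under $x\mapsto x+\pi$. The mean momentum balance is
$$
q'-\nu q''+\beta Aq=-R' , \tag{5}
$$
so that $|\hat q_k|\le|\hat R_k|$.

The perturbation obeys $(\partial_x+u\cdot\nabla)\tilde\omega+u_1P_\nu''=\nu\Delta\tilde\omega-\beta A\tilde\omega$, and incompressibility gives $\overline{u_1\tilde\omega}=R'$. Its enstrophy and energy balances are therefore
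$$
\nu\|\nabla\tilde\omega\|^2+\beta\langle\tilde\omega A\tilde\omega\rangle=\langle P_\nu'''R\rangle, \tag{6}
$$
$$
\nu\|\tilde\omega\|^2+\beta\langle\tilde u\cdot A\tilde u\rangle=-\langle P_\nu'R\rangle. \tag{7}
$$

### B. Coordinates adapted to the jets

Let $h$ be the zero-mean antiderivative of $p$, and let $z=(y-h(x))/\delta$. The coordinates $(x,z)$ are $2\pi$-periodic and preserve averages. Until Section V, $x$-derivatives are taken at fixed $z$. The original gradient, multiplied by $\delta$, becomes
$$
\nabla_\delta=(D,\partial_z),\qquad D=\delta\partial_x-p\,\partial_z,\qquad L=D^2+\partial_z^2 .
$$
Write the fluctuating stream function as $\delta\phi$, with $\overline\phi=0$. Set $v=\nabla_\delta\phi$ and $w=-L\phi$. Then
$$
u=(\phi_z,\;p-D\phi),\qquad \omega=p'+w/\delta,\qquad R=-\overline{\phi_zD\phi},
$$
and the symmetry reads $\phi(x+\pi,-z)=-\phi(x,z)$. The advection operator in (4) is
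$$
T=a\,\partial_x-\phi_x\partial_z,\qquad a=1+\phi_z .
$$
It is skew-adjoint, and it annihilates the rescaled total stream function $\Psi=z+\phi$.

For $W=\delta\omega$, Eq. (4) becomes
$$
TW=\delta\gamma+\delta^2S, \tag{8}
$$
where
$$
\gamma(x)=P_\nu''-\beta Aq',\qquad S=\mu L(w+\delta q')-\beta\delta^{2m-2}(-L)^{-m}w .
$$

We measure the perturbation by
$$
Y=\|\nabla_\delta(w+\delta q')\|,\qquad M=\|v\|_\infty+\sup_x\big(\overline{|v_z|^2}\big)^{1/2}+\|q'\| .
$$
Both are continuous on $\mathcal X_N$. The quantity $Y$ vanishes only for the laminar solution, and
$$
\nu\|\nabla\tilde\omega\|^2=\mu Y^2 . \tag{9}
$$
Plancherel's theorem in the original coordinates gives $\|v\|\le\|v_z\|\le\|v_{zz}\|\le Y$ and $\|w\|\le\|w_z\|\le Y$. Since $-L\ge1$ on functions with zero $z$-average, we also have
$$
|\langle S\varphi\rangle|\le CY\|\nabla_\delta\varphi\|\quad\text{for every smooth }\varphi. \tag{10}
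$$

## III. UNIFORM ESTIMATES FROM THE STREAMLINE GEOMETRY

For any function $\varphi$, let $\varphi^o=\frac12[\varphi(x,z)-\varphi(x+\pi,z)]$ and $\varphi^e=\varphi-\varphi^o$. We call $\varphi$ *shift-odd* if $\varphi=\varphi^o$. The outcome of this section is the following.

*There are $\rho_0\in(0,1/2]$ and $C$ such that every solution with $M\le\rho_0$ satisfies*
$$
M+\|v_x\|\le CY,\qquad \|q'\|\le CY^2 . \tag{11}
$$
*If in addition $Y\le\rho_0$, then*
$$
\|\phi^o_z\|\le C\delta Y . \tag{12}
$$

Note that $M\le1/2$ implies $1/2\le a\le3/2$. It also bounds $\|p'\|$, $\|u\|_\infty$ and $\|\gamma\|_\infty$.

### A. Regularity along the jets

Let $b=u_2=pa-\delta\phi_x$. In the original coordinates, the left side of (4) equals $\nabla\cdot(a\nabla b-b\nabla a)$. Consequently
$$
TW=\nabla_\delta\cdot\big[(a^2p',0)-a\nabla_\delta\phi_x+\phi_xv_z\big].
$$
Multiply (8) by $\phi_x$ and average. Both $\phi_x$ and $D\phi_x$ have zero $z$-average, so
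$$
\langle a|\nabla_\delta\phi_x|^2\rangle=\langle(a^2-1)p'D\phi_x\rangle+\langle\phi_xv_z\cdot\nabla_\delta\phi_x\rangle+\delta^2\langle S\phi_x\rangle .
$$
Put $Z=\|\nabla_\delta\phi_x\|$. By (10) and (A3), the three terms on the right are at most $C\|v\|_\infty Z$, $CMZ^2$ and $CYZ$. For small $\rho_0$ this gives $Z\le C\|v\|_\infty+CY$. Since $v_x=\nabla_\delta\phi_x-(p'\phi_z,0)$, the same bound holds for $\|v_x\|$.

By (A1), $\|v\|_\infty\le\tau\|v_x\|+C_\tau Y$ for every $\tau>0$. Taking $\tau$ small, we obtain $\|v_x\|+\|v\|_\infty\le CY$. Then (A2) bounds the second term of $M$ by $CY$. Finally, (5) gives
$$
\|q'\|\le\|R'\|\le2\|v\|_\infty\|v_x\| ,
$$
and the right side is at most $CY^2$ and also at most $CY$. This proves (11).

### B. Integration along streamlines

Since $\Psi_z=a\ge1/2$, we may use $(x,s)$ with $s=\Psi$ as coordinates on the torus. In these coordinates $ds=a\,dz$ and $T=a\,\partial_x|_s$. Let $F(s)$ be the $x$-average of $W$ at fixed $s$. Then $F'$ is the $x$-average of $w_z/a$, so $\|F'\|\le CY$.

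Let $\varphi$ be smooth with $\overline\varphi=0$. At fixed $s$, subtract from $\varphi/a$ its $x$-average, and let $\varphi^\dagger$ be the zero-mean $x$-antiderivative of the result. We have
$$
\partial_s(\varphi/a)=a^{-2}\varphi_z-a^{-3}\varphi\,\phi_{zz},
$$
whose norm is at most $C\|\varphi_z\|$ by (A3). We also have $\nabla_\delta\varphi^\dagger=(\delta\,\partial_x|_s\varphi^\dagger,0)+(-b,a)\,\partial_s\varphi^\dagger$. It follows that
$$
\|\varphi^\dagger\|+\|\nabla_\delta\varphi^\dagger\|\le C\|\varphi_z\| . \tag{13}
$$

Integration by parts in $x$ at fixed $s$ gives $\langle(W-F(\Psi))\varphi\rangle=-\langle\varphi^\dagger\,TW\rangle$. For each $x$ we have $\int(\varphi/a)\,ds=\int\varphi\,dz=0$. Hence $\int\varphi^\dagger ds=0$, which means $\overline{\varphi^\dagger}=-\overline{\phi_z\varphi^\dagger}$. Substituting (8), we find
$$
\langle w\varphi\rangle=\langle F(\Psi)\varphi\rangle+\delta\langle\gamma\phi_z\varphi^\dagger\rangle-\delta^2\langle S\varphi^\dagger\rangle . \tag{14}
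$$
By (10) and (13), the last two terms are bounded by $C\delta Y\|\varphi_z\|$ and $C\delta^2Y\|\varphi_z\|$.

Now expand
$$
L=(1+p^2)\partial_z^2+\delta^2\partial_x^2-\delta B,\qquad B=(2p\,\partial_x+p')\partial_z .
$$
The operator $B$ exchanges the two parities, and the other two terms preserve them. For shift-odd $\varphi$ this gives
$$
\langle w\varphi\rangle=\langle(1+p^2)\phi^o_z\varphi_z\rangle+\delta^2\langle\phi^o_x\varphi_x\rangle+\delta\langle\varphi B\phi^e\rangle , \tag{15}
$$
and $\|B\phi^e\|\le CY$ by (11). Furthermore,
$$
[F(\Psi)]^o=\frac{\phi^o}{2}\int_{-1}^1F'(z+\phi^e+r\phi^o)\,dr .
$$
The argument of $F'$ has $z$-derivative at least $1/2$. So (A3) yields
$$
\|[F(\Psi)]^o\|\le CY\|\phi^o_z\| . \tag{16}
$$
Taking $\varphi=\phi^o$ in (14) and (15), we obtain
$$
\|\phi^o_z\|^2\le CY\|\phi^o_z\|^2+C\delta Y\|\phi^o_z\| .
$$
After decreasing $\rho_0$ if necessary, this proves (12).

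## IV. THE CASE OF SMALL JETS

We again state the result before deriving it. Consider a sequence of solutions with
$$
N\to\infty,\qquad \mu\to\mu_*\ge0,\qquad M\le\rho_0,\qquad 0<Y\to0 .
$$
No relation between $Y$ and $\delta$ is assumed. We allow $P$ to vary along the sequence, provided it converges in $C^\infty$, and we write $P$ for the limit. We also allow $m$ to vary within $[2,\infty)$.

*Along a subsequence there is a function $H(z)=\sum_{n\ge1}H_n\sin nz$ such that, with $I=\overline{H'^2}$,*
$$
\|v\|^2/Y^2\to I\langle1/G\rangle,\qquad R/Y^2\to IP/G^2\ \text{ in }L^1, \tag{17}
$$
$$
\mu_*=\Gamma I,\qquad \big(\Gamma-\mu_*n^4\langle G\rangle\big)H_n=0\quad(n\ge1). \tag{18}
$$

### A. The leading-order profile

By (11), $p\to P$ in $H^1$, and $\gamma\to P''$, $a\to1$ and $\Psi\to z$ uniformly. Also, $\phi_z/Y$ is bounded in $H^1$. Along a subsequence, therefore, $\phi/Y\to\Phi$, and $\phi_z/Y\to\Phi_z$ strongly in $L^2$ and weakly in $H^1$. Since $\|\phi_x\|\le CY$, it follows that $v/Y\to(-P,1)\Phi_z$ strongly and $w/Y\to-G\Phi_{zz}$ weakly.

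After its mean is subtracted, $F/Y$ is bounded in $H^1$, so a subsequence converges uniformly. Equation (14) then shows that the weak limit of $w/Y$ depends on $z$ alone. Hence $\Phi=H(z)/G(x)$, and $H$ is odd by the symmetry. This proves (17).

In (6), the friction term is
$$
\beta\langle q'Aq'\rangle+\beta\delta^{2m-2}\langle w(-L)^{-m}w\rangle .
$$
The first part is $O(Y^4)$. The second equals $\beta\|v\|^2$ if $m=1$, and is $o(Y^2)$ if $m>1$. Dividing (6) by $Y^2$ and using (9) and (17), we get $\mu_*=\Gamma I$.

### B. The balance on each streamline

Multiply (8) by $\sin n\Psi$ and average. Advection drops out exactly, leaving
$$
\frac{\langle\gamma\sin n\Psi\rangle}{\delta Y}+\frac{\langle S\sin n\Psi\rangle}{Y}=0 . \tag{19}
$$
The field $\nabla_\delta(w+\delta q')/Y$ is bounded in $L^2$ and converges weakly to $-(-P,1)H'''$. The field $\nabla_\delta\Psi$ converges uniformly to $(-P,1)$. For $m=1$ we have $(-L)^{-m}w=\phi$. Therefore
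$$
\frac{\langle S\sin n\Psi\rangle}{Y}\to-\tfrac12\big(\mu_*n^4\langle G\rangle+\beta_1\langle1/G\rangle\big)H_n . \tag{20}
$$

The first term of (19) is where the symmetry is needed. Because $\gamma$ is shift-odd,
$$
\langle\gamma\sin n\Psi\rangle=\langle\gamma\cos n(z+\phi^e)\,\sin n\phi^o\rangle .
$$
By (12) we may assume that $\phi^o/(\delta Y)$ and its $z$-derivative converge weakly, to $\Phi_1$ and $\partial_z\Phi_1$. The first term of (19) then converges to $n\langle P''\Phi_1\cos nz\rangle$.

To evaluate this limit, insert the fixed shift-odd function $\varphi=(P''/G)\cos nz$ into (14) and (15), and divide by $\delta Y$. All three terms on the right of (14) then tend to zero. The first is $O(Y)$ by (12) and (16), and the third is $O(\delta)$. For the second, let $Q$ be the zero-mean antiderivative of $P''/G$. Then $\varphi^\dagger\to Q\cos nz$ uniformly, and the limit is $\langle Q'Q\rangle\,\overline{H'\cos nz}=0$.

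In (15), the middle term tends to zero after an integration by parts in $x$. What remains is
$$
n^2\langle P''\Phi_1\cos nz\rangle+\Big\langle\frac{P''}{G}\,(2P\partial_x+P')\frac1G\Big\rangle\frac{nH_n}{2}=0 .
$$
Direct differentiation gives
$$
\frac1G\,(2P\partial_x+P')\frac1G=\frac{P'(1-3P^2)}{G^3}=\Big(\frac{P}{G^2}\Big)' ,
$$
so the second average above equals $-\Gamma_0$. Hence $n\langle P''\Phi_1\cos nz\rangle=\Gamma_0H_n/2$. Combining this with (19) and (20) completes the proof of (18).

### C. Exclusion of small jets away from $\mu_0$

Suppose that $\Gamma>0$ and $\mu_*>\mu_0/16$. The first relation in (18) shows that $H\neq0$. The second shows that $H_n=0$ for $n\ge2$, and therefore that $\mu_*=\mu_0$. Arguing by contradiction, we reach the following conclusion.

*Fix $P$ with $\Gamma>0$, a compact interval $J\subset(\mu_0/16,\infty)$, and $\tau>0$. There are $\rho>0$ and $N_0$ such that every solution with $N\ge N_0$, $\mu\in J$, $M\le\rho_0$ and $0<Y\le\rho$ satisfies*
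$$
|\mu-\mu_0|<\tau,\qquad \Big\|\frac{R}{\mu Y^2}-\frac{P}{\Gamma G^2}\Big\|_{L^1}<\tau . \tag{21}
$$
*For $m\ge2$, the constants $\rho$ and $N_0$ can be chosen independently of $m$.*

## V. THE CASE OF THE LAMINAR SOLUTION

Here we show that the laminar solution changes its Leray–Schauder index near $\mu_0$.

*Let $\Gamma>0$, $\mu_+>\mu_0$ and $\tau>0$. For every large $N$ there is a sign $s_N$ such that, whenever $\mu\in[\mu_0/3,\mu_+]$ and $|\mu-\mu_0|\ge\tau$, the laminar solution is nondegenerate and*
$$
\text{index}=s_N\operatorname{sgn}(\mu-\mu_0). \tag{22}
$$

In the original coordinates, the linearization of (4) is
$$
\mathcal L\tilde\omega=(\partial_x+P_\nu\partial_y)\tilde\omega+P_\nu''u_1-\nu\Delta\tilde\omega+\beta A\tilde\omega .
$$
It preserves each harmonic in $y$, and it is invertible on functions of $x$ alone. Let $h'=P_\nu$ with $h$ of zero mean. On the harmonic $j=nN$ write
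$$
\tilde\omega=\operatorname{Im}\big[V(x)e^{ij(y-h)}\big].
$$
The symmetry becomes $V(x+\pi)=V(x)^*$, so $\langle V\rangle$ is real. With $\delta_j=1/j$ and $\mu_j=\nu j^4$, the operator acts as
$$
\mathcal L_jV=V'+i\delta_jP_\nu''\Lambda^{-1}V+\mu_j\delta_j^2\Lambda V+\beta\delta_j^{2m}\Lambda^{-m}V,
$$
where $\Lambda=1-(\delta_j\partial_x-iP_\nu)^2\ge1$.

Put $U=\Lambda^{-1}V$ and $R_V=P_\nu|U|^2-\delta_j\operatorname{Im}(U^*U')$. Then $\operatorname{Im}(U^*V)=\delta_jR_V'$, and so
$$
\delta_j^{-2}\operatorname{Re}\langle V^*\mathcal L_jV\rangle=\mu_j\langle V^*\Lambda V\rangle+\beta\delta_j^{2m-2}\langle V^*\Lambda^{-m}V\rangle-\langle P_\nu'''R_V\rangle . \tag{23}
$$
We have $\langle|R_V|\rangle\le\frac12\langle U^*\Lambda U\rangle\le\frac12\|V\|^2$. Therefore $\mathcal L_j$ is injective whenever $\mu_j>\frac12\|P_\nu'''\|_\infty$.

For bounded $\mu_j$, the operator $\mathcal L_j$ differs from $\partial_x-\nu\partial_x^2$ by an operator of norm $O(\delta_j)$ from $H^1$ to $L^2$. The inverse of $\partial_x-\nu\partial_x^2$ maps zero-mean functions in $L^2$ into $H^1$, uniformly in $\nu$. For large $N$, a Neumann series thus gives a unique $V$ with $\langle V\rangle=1$ for which $\mathcal L_jV$ is a constant $d_j$. This constant is real, $\|V-1\|_{H^1}=O(\delta_j)$, and $\mathcal L_j$ is injective exactly when $d_j\ne0$.

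Since $\Lambda(1/G)=1+O(\delta_j)$ and $\Lambda\ge1$, we have $\|U-1/G\|+\delta_j\|U'\|=O(\delta_j)$. The left side of (23) equals $d_j/\delta_j^2$, and hence
$$
d_j=\delta_j^2\big[\mu_j\langle G\rangle-\Gamma+o(1)\big],
$$
uniformly for bounded $\mu_j$.

For $n\ge2$ we have $\mu_j\ge16\mu_0/3$. So $\mathcal L_j$ is injective on all these harmonics, throughout $[\mu_0/3,\mu_+]$. For $n=1$, the sign of $d_N$ is that of $\mu-\mu_0$ when $|\mu-\mu_0|\ge\tau$.

Let $\Pi$ be the rank-one operator that replaces the amplitude $V$ of the first harmonic by $\langle V\rangle$ and annihilates the other harmonics. The operator $\mathcal L_1^\circ=\mathcal L+(1-d_N)\Pi$ has $1$ in place of $d_N$. By the Fredholm alternative it is invertible on the whole interval, so $(-\nu\Delta)^{-1}\mathcal L_1^\circ$ has a constant index $s_N$. Finally,
$$
(\mathcal L_1^\circ)^{-1}\mathcal L=1-(1-d_N)(\mathcal L_1^\circ)^{-1}\Pi
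$$
is a rank-one perturbation of the identity with determinant $d_N$. The index is multiplicative, and (22) follows.

## VI. ON THE EXISTENCE OF ANOMALOUS SINKS

### A. From jets to dissipation rates

We use the homotopy invariance of the Leray–Schauder degree [16] in the following form. Let $\Omega$ be a bounded, relatively open subset of $\mathcal X_N\times[\mu_1,\mu_2]$ with no solution on its relative boundary. Then the degree on the section of $\Omega$ at $\mu$ does not depend on $\mu$. If a section contains only one solution, the degree equals its index.

All the solutions found below have $M\le\rho_0$ and bounded $Y$, with $\mu$ in a compact subset of $(0,\infty)$. Their velocities are thus uniformly bounded. By (9),
$$
\eta_{uv}=\mu Y^2+O(\nu^{1/2}),\qquad \varepsilon_{uv}=\nu\|p'\|^2+\mu\delta^2\|w\|^2=O(\nu^{1/2}). \tag{24}
$$
Fourier modes with $|k|<N$ are independent of $y$, so they contribute at most $\nu N^2\|p'\|^2=O(\nu^{1/2})$ to $\eta_{uv}$. It remains to find solutions with $\mu Y^2$ bounded below.

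### B. Prescribed values of the anomaly

To prove (B), take $J=[\mu_0/2,2\mu_0]$ and $\tau<\mu_0/2$ in (21). Decrease $\rho$ so that $C\rho<\rho_0$, with $C$ as in (11). Put $\eta_0=\mu_0\rho^2/2$. For $0<\eta_*\le\eta_0$ define
$$
\Omega=\{(\omega,\mu):\ \mu\in J,\ \mu Y^2<\eta_*,\ M<\rho_0\}.
$$
On the closure of $\Omega$ we have $Y\le\rho$. By (21), the two end sections contain only the laminar solution. By (22), their degrees are opposite. There is therefore a solution on the relative boundary of $\Omega$.

For this solution, (11) gives $M\le C\rho<\rho_0$. Hence $\mu Y^2=\eta_*$, and (24) proves (B).

### C. All small viscosities

The preceding argument does not let us choose $\nu$. To prove (A) we need the branch of jets to bend, and we show that friction forces it to.

Let $m>1$ and $P=\cos x+\theta\sin3x$. In this subsection constants may depend on $m$. By Appendix B, $\mu_0$ lies between two positive multiples of $\theta$ when $\theta$ is small.

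The first harmonic cancels from $P_\nu'''+P_\nu'$, so this function is bounded by $24\theta$. Subtracting (7) from (6) gives
$$
\sum_k\big(1-|k|^{-2}\big)\big(\nu|k|^2+\beta|k|^{-2m}\big)\,|\hat{\tilde\omega}_k|^2=\langle(P_\nu'''+P_\nu')R\rangle\le12\theta\|v\|^2 .
$$
Every mode in $\mathcal X_N$ has $|k|=1$ or $|k|\ge3$. If $M\le\rho_0$ and $N$ is large, the modes with $|k|=1$ contribute at most $\nu\|q'\|^2\le C\mu\delta^4Y^2\le\mu Y^2/2$ to (9). Keeping the viscous terms and the friction term at $k=(\pm3,0)$, we find
$$
\tfrac49\,\mu Y^2+16\beta\,9^{-m}|\hat q_3|^2\le12\theta\|v\|^2 . \tag{25}
$$

We claim that *for every sufficiently small $\theta$ and all $N\ge N_0(\theta)$, no solution has $\mu\in[\mu_0/3,1]$, $M\le\rho_0$ and $Y=\theta^{1/4}$.*

If the claim fails, there is a sequence of such solutions with $\theta\to0$ and $N\to\infty$. Section IV applies to it, with limit profile $P=\cos x$. Since $\mu\ge c\theta$, inequality (25) gives $\|v\|^2\ge c'Y^2$, so $I>0$ by (17). The third Fourier coefficient of $\cos x/(1+\cos^2x)^2$ is nonzero, by (B1). Equations (5) and (17) then show that $|\hat q_3|/Y^2$ has a positive limit. On the other hand, (25) gives
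$$
\frac{|\hat q_3|^2}{Y^4}\le\frac{C\theta}{Y^2}=C\theta^{1/2}\to0 .
$$
This contradiction proves the claim.

Now fix such a $\theta$, small enough that also $\theta<1/27$, $\mu_0<1/2$ and $C\theta^{1/4}<\rho_0$, with $C$ as in (11). Let
$$
\Omega=\{(\omega,\mu):\ \mu\in[\mu_0/3,1],\ Y<\theta^{1/4},\ M<\rho_0\}.
$$
By the claim and (11), no solution lies on the relative boundary of $\Omega$. Inequality (25) implies $\mu Y^2\le27\theta Y^2$, so at $\mu=1$ the only solution in $\Omega$ is laminar. By (22), the degree is therefore $s_N$ on every section.

For $\mu\in[\mu_0/3,\mu_0/2]$, however, the laminar solution has index $-s_N$. Each of these sections must contain another solution. By (21) it has $Y>\rho$, with $\rho$ independent of $N$.

For every sufficiently small $\nu$ there is an integer $N$ with $\nu N^4\in[\mu_0/3,\mu_0/2]$. The corresponding solution has $\mu_0\rho^2/3\le\mu Y^2\le\theta^{1/2}$, and (24) proves (A).

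### D. Two sinks outside the forcing range

To prove (C), let $m\ge2$ and
$$
P=\alpha\big[\cos k_fx+\cos(2k_f+1)x+\sin3k_fx\big], \tag{26}
$$
with $\alpha>0$ small and fixed. Appendix B shows that $\Gamma>0$ and that $P/G^2$ has a nonzero first Fourier coefficient.

Apply (B) with $\tau$ in (21) small enough. Then $|\hat R_1|$ lies between two positive multiples of $\eta_*$, and by (5) so does $|\hat q_1|$. These multiples and $\eta_0$ are independent of $m$.

At wavenumber $1$, friction removes energy and enstrophy at the same rate $2\beta|\hat q_1|^2$, which is comparable to $\eta_*^2$. At all other wavenumbers it removes at most $\beta\,9^{1-m}\|u\|^2$ of either. We now choose the parameters in order:

1. Choose $\eta_*$ so small that $2\beta|\hat q_1|^2\le\sigma\eta_*/4$.
2. Choose $m$ so large that $\beta\,9^{1-m}\|u\|^2\le\sigma\beta|\hat q_1|^2/2$.
3. Choose $N$ so large that the $O(\nu^{1/2})$ terms of Section VI A are negligible by comparison.

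In a steady state the input of each invariant equals its total dissipation, so (C) follows.

## VII. CONCLUSION AND DISCUSSION

We have shown that a non-trivial anomalous enstrophy sink exists in the two-dimensional Navier–Stokes equations with molecular viscosity, a fixed smooth force, and fixed hypofriction of any order $m\ge1$. The proof uses neither the fusion rules nor any assumption of scaling or locality.

The solutions in (A) have the two properties assumed in the random setting of [7]. Their dissipation $\eta_{uv}$ has a positive lower limit, and their vorticities are precompact in $H^{-m}$ because their energy is bounded. They also carry an asymptotically constant enstrophy flux. For $3<K<N$ the flux through $K$ equals the dissipation above $K$, which is
$$
\eta_{uv}+O\big(K^{-2m}+\nu K^2+N^{2-2m}\big).
$$
In any flow, viscosity removes at most $\nu K^4\|u\|^2$ of enstrophy below wavenumber $K$. So $\nu^{-1/4}$ is the lowest order of wavenumber at which a flow of bounded energy can place an anomalous sink.

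The transfer in our solutions is nonlocal. By (6), enstrophy passes from the laminar wave directly to the jets. This does not contradict the equivalence found in [2], which concerns self-similar cascades. It does show that a viscosity-independent enstrophy dissipation, even with a constant flux, is not by itself evidence of a local cascade.

The threshold $m=1$ is sharp for flows of vanishing transverse period. For $m\le1$, the friction term in (6) is at least $\beta N^{2-2m}\|v\|^2$, while the right side is at most $\frac12\|P_\nu'''\|_\infty\|v\|^2$. If $m<1$, the laminar solution is therefore the only solution in $\mathcal X_N$ for large $N$. This gives a precise instance of the observation in [2] that a higher order of hypofriction favors the anomaly.

Several questions remain open. Our solutions coexist with the laminar one, which has no anomaly, and we have not studied their stability. We have not treated hyperviscosity, white-in-time forcing, or other mechanisms for $0<m<1$. Finally, the energy sink in (C) is independent of $\nu$ and lies far from the forcing range, but we have not shown that it survives the limit $\beta\to0$. That half of the prediction in [2] remains conditional.

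## APPENDIX A: THREE INEQUALITIES

Let $\varphi(x,z)$ be smooth and periodic, with $\overline\varphi=0$. For each $\tau>0$, the sum of $(\tau^2k^2+C^2n^4)^{-1}$ over $k\in\mathbb Z$ and $n\ne0$ is finite, and it tends to zero as $C\to\infty$. The Cauchy–Schwarz inequality applied to the Fourier series of $\varphi$ therefore gives
$$
\|\varphi\|_\infty\le\tau\|\varphi_x\|+C_\tau\|\varphi_{zz}\| . \tag{A1}
$$
From $\frac{d}{dx}\overline{\varphi_z^2}=-2\,\overline{\varphi_x\varphi_{zz}}$ we get
$$
\sup_x\overline{\varphi_z^2}\le\|\varphi_z\|^2+4\pi\|\varphi_x\|\,\|\varphi_{zz}\| . \tag{A2}
$$
For each $x$ we have $\sup_z|\varphi|^2\le C\,\overline{\varphi_z^2}$. Hence, for any function $\chi$,
$$
\|\varphi\chi\|\le C\|\varphi_z\|\,\sup_x\big(\overline{\chi^2}\big)^{1/2}. \tag{A3}
$$

## APPENDIX B: THE SIGN OF $\Gamma$ IN THE EXAMPLES

Let $\psi(r)=r/(1+r^2)^2$, so that $\Gamma_0=\langle P'''\psi(P)\rangle$. Put $E=1+\cos^2x$. Then $\cos3x\cos x=4E^2-11E+7$, while $\langle E^{-1}\rangle=1/\sqrt2$ and $\langle E^{-2}\rangle=3/(4\sqrt2)$. Thus
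$$
\langle\psi(\cos x)\cos3x\rangle=4-\frac{23}{4\sqrt2}<0 . \tag{B1}
$$

For $P=\cos x+\theta\sin3x$, we have $\Gamma_0=0$ at $\theta=0$. Differentiating in $\theta$ and integrating by parts,
$$
\frac{d\Gamma_0}{d\theta}\Big|_{\theta=0}=\big\langle\psi(\cos x)\,(\partial_x^3+\partial_x)\sin3x\big\rangle=69\sqrt2-96>0 .
$$
Hence $\Gamma_0>0$ for small $\theta>0$. Replacing $P(x)$ by $P(kx)$ with $k$ odd multiplies $\Gamma_0$ by $k^3$ and leaves $\langle1/G\rangle$ unchanged. So $\Gamma>0$ can also be arranged when $m=1$, for any $\beta$. The condition is open in $C^3$.

For the profile (26), write $P=\alpha P_1$. Then $\psi(P)=\alpha P_1-2\alpha^3P_1^3+O(\alpha^5)$ and $\langle P_1'''P_1\rangle=0$. Reducing modulo $k_f\ge5$ shows that a quartet of wavenumbers of $P_1$ with zero sum either consists of two opposite pairs or equals $\pm(k_f,k_f,k_f,-3k_f)$.

The paired quartets contribute nothing to $\langle P_1'''P_1^3\rangle$, because their cubes sum to zero. The others contribute $k_f^3(-27+3)/8=-3k_f^3$. Therefore
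$$
\Gamma_0=6k_f^3\alpha^4+O(\alpha^6).
$$

In the same way, the only triples with sum $1$ are $(2k_f+1,-k_f,-k_f)$ and $(2k_f+1,k_f,-3k_f)$. The wavenumber-one component of $P_1^3$ is then $\frac34\cos x-\frac32\sin x$. For small $\alpha$ it follows that $\Gamma_0>0$ and that $P/G^2$ has a nonzero first Fourier coefficient.
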